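# A note on the connectivity of the complex of separating curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Putman proved that the complex of separating curves on a closed surface of genus $g\ge 4$ is simply connected, and Looijenga later showed that it is $(g-3)$-connected. We give a short, self-contained proof of both results. It uses one surgery argument on arcs and one induction. It needs no presentation of the mapping class group, and none of Harer's theorems on complexes of curves or of nonseparating arcs.

## 1. Introduction

Write $\Sigma_g$ for the closed oriented surface of genus $g$. Its separating curves play a basic role in the study of the Torelli group, and they are organized by the following complex.

**Definition 1.1.** The complex *spanned* by a set of isotopy classes of curves and arcs has one simplex for each finite subset with pairwise disjoint representatives. The complex $\mathcal C_{\rm sep}(\Sigma_g)$ is spanned by the curves that cut $\Sigma_g$ into two pieces of positive genus.

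**Theorem 1.2.** *The complex $\mathcal C_{\rm sep}(\Sigma_g)$ is $(g-3)$-connected. In particular, it is connected for $g\ge3$ and simply connected for $g\ge 4$.*

Connectedness is due to Farb and Ivanov [1], and the general statement to Looijenga [10]. Simple connectivity is the principal theorem of Putman's note [12]. That note also has short connectedness proofs for several other complexes, which are not our subject here.

Both earlier proofs of simple connectivity rest on a substantial theorem. Putman uses Wajnryb's presentation of the mapping class group. Looijenga starts from Harer's theorem that the curve complex is $(2g-3)$-connected [6]. He then runs a simultaneous induction over surfaces with partitioned sets of punctures, which requires an analysis of the map that forgets a puncture. We use only the elementary topology of surfaces, and our induction concerns a single auxiliary complex.

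**Definition 1.3.** Let $S$ be a compact oriented surface, **possibly disconnected**, with no closed component. Its genus $g(S)$ is the sum of the genera of its components. A curve on $S$ is *bounding* if it is the entire boundary of a compact subsurface of positive genus in the interior of $S$. Such a curve is allowed to be parallel to a boundary circle of $S$. Let $\mathcal B(S)$ be the complex spanned by the bounding curves.

**Theorem 1.4.** *The complex $\mathcal B(S)$ is $(g(S)-2)$-connected.*

For connected $S$ with several boundary circles, this is a case of [10, Theorem 1.5]. We prove both theorems by comparing curves with arcs. Cutting along $k+1$ arcs destroys at most $k+1$ handles, and at most $k$ if the first arc joins different boundary circles. These two counts give the bounds $g-3$ and $g-2$.

**Remark.** Comparisons of this kind, with the same count of handles, have been used for related complexes. Galatius, Kupers and Randal-Williams [4, §4] treat separating arcs, using an analogue of Definition 1.3. Gaifullin [3, §3], following Minahan [11], treats curves that split a cobordism. Putman [13, §3] uses a mixed complex of curves and arcs like the one below. All of these arguments rely on Harer's theorem on *nonseparating* arc systems [5, Theorem 1.4].

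The simplification here is to let arc systems separate, and to carry out the induction over disconnected surfaces. Every arc complex that occurs is then contractible by direct surgery. Contractibility results of this type go back to Harer [5], and the surgery is Hatcher's [7]. The proof of Lemma 2.3 is a standard link argument, as in Hatcher and Vogtmann [8, §2.1]. We give both arguments in full.

**Notation.** Curves are simple, closed, homotopically nontrivial and contained in the interior of the surface. Arcs are properly embedded, and isotopies may slide their endpoints along the boundary. An arc is *essential* if it cannot be homotoped into the boundary rel endpoints, or equivalently if it does not cut off a disc.

We use the following textbook facts (see [2]).

- Two transverse curves meet minimally if and only if they form no bigon, and disjoint isotopic curves cobound an annulus.
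- Finitely many classes of curves and essential arcs can be realized so that every two meet minimally. A disjoint realization of distinct classes is unique up to ambient isotopy.
- On a closed hyperbolic surface, each curve is isotopic to a unique geodesic, and disjoint nonisotopic curves have disjoint geodesics.

A space is $(-1)$-connected if it is nonempty. For $n\le -2$, every space is $n$-connected. With these conventions, the join of a $(k-1)$-sphere and an $(n-k)$-connected complex is $n$-connected for all $k\geq 0$.

## 2. Connectivity

Throughout this section, $S$ is as in Definition 1.3.

**Definition 2.1.** If $\partial S$ is disconnected, call an arc *admissible* when it joins two different boundary circles. If $\partial S$ is connected, call an arc *admissible* when it is essential. Let $A$ be the complex spanned by the admissible arcs.

If $Y$ is a complex of curves or arcs and $\rho$ is a system of disjoint curves or arcs, let $Y_\rho\subset Y$ consist of the simplices that can be realized disjointly from $\rho$.

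**Lemma 2.2.** *Let $\tau$ be a possibly empty system of disjoint curves. If $A_\tau$ is nonempty, then it is contractible.*

*Proof.* Fix an admissible arc $a$ missing $\tau$, and orient it. It suffices to show that every simplicial map $f:K\to A_\tau$ from a finite complex is nullhomotopic. For each vertex $v$ of $K$, represent $f(v)$ by an arc $b_v$ missing $\tau$. Choose these arcs in general position with each other and with $a$, and so that adjacent vertices get disjoint arcs (use parallel copies for repeated classes). We induct on the total number of crossings of the $b_v$ with $a$. If there are none, then $f$ maps into the star of $a$.

Otherwise, let $a_0$ be the segment of $a$ from its initial point to its first crossing, say with $b_v$. The frontier of a thin regular neighborhood of the tripod $a_0\cup b_v$ consists of three arcs. One is parallel to $b_v$. The other two, $b'$ and $b''$, each run beside $a_0$ and then beside one half of $b_v$. Both cross $a$ fewer times than $b_v$ does. They miss $\tau$ and $b_v$. They also miss $b_w$ for every $w$ adjacent to $v$, since such a $b_w$ misses the tripod.

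At least one of $b'$ and $b''$ is admissible. Indeed, both start on the same boundary circle as $a$. If both ended on that circle, then both ends of $b_v$ would lie on it. If both were homotopic into $\partial S$, then $b_v$ would be too.

Replace $b_v$ by an admissible one of these two arcs. This gives a simplicial map $f'$ with fewer crossings. For each simplex $s$ of $K$, the set $f(s)\cup f'(s)$ is a simplex of $A_\tau$, so $f'$ is homotopic to $f$. ∎

Both theorems will follow from the next criterion.

**Lemma 2.3.** *Let $X$ be the complex spanned by some set of curves on $S$, and let $n$ be an integer. Suppose that:*

1. *Every simplex of $X$, including the empty one, is disjoint from some admissible arc.*
2. *For every $k\geq 0$ and every $k$-simplex $\sigma$ of $A$, the complex $X_\sigma$ is $(n-k)$-connected.*

*Then $X$ is $n$-connected.*

*Proof.* Let $Z$ be the complex spanned by the vertices of $X$ and $A$ together. We build $Z$ in two ways.

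First start from $A$. For each nonempty simplex $\tau$ of $X$, in order of increasing dimension, attach $\tau * A_\tau$ along $\partial\tau * A_\tau$. By condition 1 and Lemma 2.2, both of these joins are contractible, and so is $A$. Hence $Z$ is contractible.

Now start from $X$. For each $k$-simplex $\sigma$ of $A$, in order of increasing $k$, attach $\sigma * X_\sigma$ along $\partial\sigma * X_\sigma$. The first join is a cone on the second, and the second is $n$-connected by condition 2. Coning off $n$-connected subcomplexes does not change $\pi_i$ for $i\le n$. Since $Z$ is contractible, $X$ is $n$-connected. ∎

To check condition 2, we need the effect of cutting along arcs. Write $S_\sigma$ for $S$ cut along $\sigma$. This surface again has no closed component. Write $b_1$ for the first Betti number.

**Lemma 2.4.** *Let $\sigma$ be a $k$-simplex of $A$.*

- *(a) We have $\mathcal B(S)_\sigma\cong\mathcal B(S_\sigma)$.*
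- *(b) We have $g(S_\sigma)\ge g(S)-k-1$.*
- *(c) If $\partial S$ is disconnected, then $g(S_\sigma)\ge g(S)-k$ and $b_1(S_\sigma)<b_1(S)$.*

*Proof.* Every arc of $\sigma$ reaches $\partial S$. So a compact subsurface of the interior of $S$ misses $\sigma$ as soon as its boundary does. Thus a curve missing $\sigma$ is bounding in $S$ exactly when it is bounding in $S_\sigma$. The same observation applies to bigons and annuli between two such curves. Hence they are isotopic, or can be made disjoint, in $S$ exactly when this is so in $S_\sigma$. This proves (a).

Now cut along the arcs one at a time. Each cut raises the Euler characteristic by $1$, and there are three kinds.

- An arc joining two different boundary circles merges them and does not separate. The cut preserves $g$ and lowers $b_1$ by $1$.
- A separating arc splits one boundary circle into two. The cut preserves $g$ and $b_1$.
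- A nonseparating arc with both ends on one circle splits that circle into two. The cut lowers both $g$ and $b_1$ by $1$.

This proves (b). If $\partial S$ is disconnected, then the first cut is of the first kind, which proves (c). ∎

*Proof of Theorem 1.4.* We induct on $b_1(S)$. There is nothing to prove if $g(S)=0$, so choose a component $S'$ of positive genus. If $S'$ has only one boundary circle, then the curve parallel to that circle is bounding and can be made disjoint from every system of curves. In this case $\mathcal B(S)$ is a cone.

Otherwise, we apply Lemma 2.3 with $X=\mathcal B(S)$ and $n=g(S)-2$. Let $\tau$ be a simplex of $X$. Each of its curves in $S'$ separates $S'$ and has all of $\partial S'$ on one side. So $\partial S'$ lies in a single component of $S'\setminus\tau$, and two of its circles can be joined by an arc missing $\tau$. This is condition 1.

Let $\sigma$ be a $k$-simplex of $A$. By Lemma 2.4(a), we have $X_\sigma\cong\mathcal B(S_\sigma)$. By Lemma 2.4(c) and induction, this complex is $(g(S)-k-2)$-connected. This is condition 2. ∎

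## 3. Simple connectivity

One more application of Lemma 2.3 gives simple connectivity, together with the higher bound.

*Proof of Theorem 1.2.* The statement is vacuous for $g\le1$, so let $g\ge2$. Let $F$ be a compact connected oriented surface of genus $g$ with one boundary circle. Let $X$ be spanned by the curves that cut $F$ into two pieces of positive genus. These are all the vertices of $\mathcal B(F)$ except the one parallel to $\partial F$.

**Claim 1.** *The complex $X$ is $(g-3)$-connected.*

*Proof of claim.* We apply Lemma 2.3 with $S=F$ and $n=g-3$. Since $X$ is nonempty, it is enough to check condition 1 for a nonempty simplex $\tau$. Follow an embedded path from $\partial F$ until it first meets a curve $c$ of $\tau$. The frontier of a thin regular neighborhood of the union of this path and $c$ consists of a copy of $c$ and an arc. This arc misses $\tau$. It cuts $F$ into two pieces of positive genus, so it is essential.

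Now let $\sigma$ be a $k$-simplex of $A$. An arc that misses a curve parallel to $\partial F$ lies in a collar of $\partial F$, and so is not essential. Hence the boundary-parallel vertex does not belong to $\mathcal B(F)_\sigma$, and Lemma 2.4(a) gives
$$X_\sigma=\mathcal B(F)_\sigma\cong\mathcal B(F_\sigma).$$
By Lemma 2.4(b) and Theorem 1.4, this complex is $(g-k-3)$-connected. This is condition 2. ∎

**Claim 2.** *The complex $\mathcal C_{\rm sep}(\Sigma_g)$ is a retract of $X$.*

*Proof of claim.* We use a standard section of the map that forgets a puncture (compare [9]). Give $\Sigma_g$ a hyperbolic metric. There are only countably many closed geodesics, so some point $p$ lies on none of them. Identify the interior of $F$ with $\Sigma_g\setminus\{p\}$. Inclusion then induces a simplicial map $r:X\to\mathcal C_{\rm sep}(\Sigma_g)$.

In the other direction, send each vertex of $\mathcal C_{\rm sep}(\Sigma_g)$ to its geodesic representative, regarded as a curve in $\Sigma_g\setminus\{p\}$. The vertices of a simplex have disjoint geodesics, so this defines a simplicial map $s:\mathcal C_{\rm sep}(\Sigma_g)\to X$. By construction, $r\circ s$ is the identity. ∎

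A retract of a $(g-3)$-connected complex is $(g-3)$-connected, so the theorem follows. ∎
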